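# An exact intermediate value theorem without continuity or choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Booij proved, without countable choice, an exact intermediate value theorem for pointwise continuous, locally nonconstant functions on the Dedekind reals that lift to locators. We prove a version with no continuity hypothesis and no locators on the endpoints, in which locators are needed only for the values of the function along one dense sequence. The point we construct is a root unless the function jumps there, and any jump implies the analytic weak limited principle of omniscience. We identify the logical principle that governs each of Booij's three hypotheses on the function. We also answer, negatively, his question of whether lifting to locators turns pointwise continuity into structure.

## 1 Introduction

The constructive intermediate value theorem comes in an approximate form and an exact form. The exact form assumes that the function is locally nonconstant, and its textbook proof selects a subinterval at each step using dependent choice [3, 12]. When reals are given as Cauchy sequences, the representations can guide this selection [8, 11]. Dedekind reals come with no representations.

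Booij [2] addressed this with *locators*, which turn the locatedness of a cut from property into structure. His Theorem 4.3.5, recalled in Section 2.3, is to our knowledge the strongest choice-free exact theorem of this kind for Dedekind reals. It assumes that the function is pointwise continuous, that it sends every real with a locator to a real with a locator, and that the endpoints have locators.

Two other results each remove one ingredient from the approximate theorem. Frank [7] avoids choice and locators but assumes pointwise continuity. Diener and Hendtlass [4, Section 4] avoid continuity but use countable choice: they obtain either an approximate root or a discontinuity. The recent mean value theorems with locators of Arulseelan and Hanson [1] assume both continuity and lifting.

We obtain an exact theorem with neither continuity nor choice. Let $f$ be any locally nonzero function whose values along some dense sequence have locators, and let $a\le b$ be any reals with $f(a)\le0\le f(b)$. Theorem 3.6.2 constructs $x\in[a,b]$ such that if $f(x)$ is apart from $0$, then $f$ jumps at $x$. So $x$ is a root if $f$ is continuous at that one point. It is also a root, whatever $f$ is, if the analytic weak limited principle of omniscience (aWLPO) is false. The terms of the dense sequence need not have locators, but if they do, then so does $x$.

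With countable choice this would follow from bisection. Without it, the difficulty is that local nonzeroness supplies only a Dedekind real $z$ with $f(z)$ apart from $0$. We have no sequence of approximations to $z$, and no continuity with which to move to a nearby point that can be found by search. We show that if the search fails near $z$, then this failure itself provides approximations to $z$. A version of Ishihara's first trick [9] then decides enough about the search to locate a cut.

Section 2 fixes the setting. Section 3 proves the theorem and deduces a further characterization of the reals with locators. Section 4.1 determines the logical cost of dropping or weakening each of Booij's hypotheses on $f$. Section 4.2 answers the question on moduli of continuity posed in [2, Section 4.1].

## 2 Preliminaries

As in [2], we use Martin-Löf type theory with propositional truncation, function extensionality and propositional extensionality. No choice principle is assumed.

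### 2.1 Propositions and search

The symbols $\exists$ and $\vee$, and the words "exists" and "or", are truncated. The symbols $\Sigma$ and $+$, and the verbs "find", "construct" and "equip", are not. If two propositions $A$ and $B$ exclude each other, then $A+B$ is a proposition, so that $A\vee B$ yields $A+B$. A proposition $A$ is *decidable* if $A+\neg A$, and *stable* if $\neg\neg A\to A$.

A *witness* of a decidable predicate $P$ on $\mathbb N$ is an $n$ with $P(n)$. If a witness exists, then we can find the first one [2, Theorem 3.5.1].

**Definition 2.1.1.** A decidable predicate $P$ on $\mathbb N$ is *resolvable* if, for every decidable predicate $D$ on $\mathbb N$, the proposition "$P$ has no first witness that satisfies $D$" is decidable.

Resolvability is a proposition, and it holds whenever a witness exists.

### 2.2 Dedekind reals

We write $\mathbb R$ for the Dedekind reals [13, Section 11.2]. The relation $x\le y$ means $\neg(y<x)$, and is therefore stable. Apartness $x\mathbin{\#}y$ means $(x<y)\vee(y<x)$, and from it we can decide which inequality holds. Both $<$ and $\#$ are cotransitive. Since $\neg\neg(x\le y\vee y\le x)$, a stable property that holds of both $x$ and $y$ also holds of $\max(x,y)$ and $\min(x,y)$.

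Convergence and the Cauchy condition are meant in the $\forall\varepsilon\,\exists N$ sense, without a modulus. Every Cauchy sequence $y$ has a limit in $\mathbb R$. Its lower cut consists of the $q$ such that, for some rational $q'>q$, eventually $q'<y_n$. Its upper cut is symmetric.

A sequence $p:\mathbb N\to\mathbb R$ is *dense* if for all $x<y$ there exists $m$ with $x<p_m<y$. A function $f:\mathbb R\to\mathbb R$ is *locally nonzero* if for all $x<y$ there exists $z\in(x,y)$ with $f(z)\mathbin{\#}0$. It is *locally nonconstant* if $f-t$ is locally nonzero for every $t:\mathbb R$.

### 2.3 Locators

A *locator* for $x:\mathbb R$ is an element of
$$\Pi(q,r:\mathbb Q).\ q<r\to(q<x)+(x<r).$$
According to the summand returned, we say that we *locate* $q<x$ or $x<r$. A function $f$ *lifts to locators* if it is equipped with a *lifting*, which produces a locator for $f(x)$ from $x$ and a locator for $x$. We use the following results of [2].

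- Rationals have locators (Lemma 3.3.1).
- From a locator for $x$ and $\varepsilon:\mathbb Q_+$ we can find rationals $u<x<v$ with $v-u<\varepsilon$ (Lemma 3.6.2).
- Negation, addition, multiplication, $\min$ and $\max$ preserve having a locator, and hence so does the absolute value (Theorem 3.7.4).
- The limit of a sequence equipped with locators and a modulus of Cauchy convergence has a locator (Lemma 3.8.1).

The result to be improved is the following. Booij remarks that "locally nonzero" suffices in it.

**Theorem 2.3.1** (Booij [2, Theorem 4.3.5]). *Let $f:\mathbb R\to\mathbb R$ be pointwise continuous and locally nonconstant, and let it lift to locators. Let $a<b$ have locators, with $f(a)\le0\le f(b)$. Then we can find a root of $f$ in $[a,b]$, together with a locator for it.*

### 2.4 Omniscience principles

We refer to three principles, all of which are propositions. Here $P$ and $Q$ range over decidable predicates on $\mathbb N$.

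- **WLPO:** $\neg\exists n.P(n)$ is decidable.
- **aWLPO:** $t=0$ is decidable for every $t:\mathbb R$.
- **MP$^\vee$**, the disjunctive Markov principle [10]: if $\neg\neg\exists n.P(n)\vee Q(n)$, then $\neg\neg\exists n.P(n)$ or $\neg\neg\exists n.Q(n)$.

**Lemma 2.4.1.** *Assuming aWLPO, the relation $\le$ on $\mathbb R$ is decidable, WLPO holds, and we can equip every real with a locator.*

*Proof.* We have $x\le y$ iff $\max(x-y,0)=0$. A predicate $P$ has no witness iff $\sum_{P(n)}2^{-n}=0$. Given $q<r$ with midpoint $m$, we locate $x<r$ if $x\le m$. Otherwise $m\le x$, and we locate $q<x$. ∎

## 3 Roots

We begin with an outline. The locators give countably many tests, each of which may certify that $f$ is apart from $0$ at a term of the dense sequence. We run through all the tests, shrinking an interval $[l_n,h_n]$ so that each certified point is pushed out of its interior (Section 3.3). The candidate root is the supremum of the $l_n$.

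We cannot show that the lengths $h_n-l_n$ tend to $0$, because we cannot show that every interval contains a certified point. Instead we show that the search for one is resolvable (Section 3.4). We can then decide on which side the first such point would be pushed out, without producing it. This makes the supremum a Dedekind real (Section 3.5). Finally, if $f$ is apart from $0$ at the supremum, then $f$ jumps there (Section 3.6).

### 3.1 Comparing arguments

The following is a familiar device in the constructive study of continuity. What matters here is that its conclusion is structure.

**Lemma 3.1.1.** *Let $f:\mathbb R\to\mathbb R$ be any function. If $f(x)\mathbin{\#}f(y)$, then $(x\le y)+(y\le x)$.*

*Proof.* Put $w=\max(x,y)$. By cotransitivity, $f(w)\mathbin{\#}f(x)$ or $f(w)\mathbin{\#}f(y)$. In the first case $y<x$ is impossible, as it gives $w=x$. So $x\le y$. In the second case, similarly, $y\le x$. The two conclusions exclude each other, since together they give $x=y$. ∎

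We call a use of this lemma *comparing* $x$ with $y$. If $x<y$, the outcome is necessarily $x\le y$.

### 3.2 Jumps

**Definition 3.2.1.** A function $f$ *jumps at $x$* if there exist $\varepsilon:\mathbb Q_+$ and a sequence $y_n\to x$ with $|f(y_n)-f(x)|\ge\varepsilon$ for all $n$.

It is folklore that a jump implies WLPO [4, Section 2]. We need the version for Dedekind reals without choice.

**Lemma 3.2.2.** *If some function jumps at some point, then aWLPO holds.*

*Proof.* Take $f,x,y,\varepsilon$ as in the definition, and let $t:\mathbb R$. Replacing $t$ by $\min(|t|,1)$, we may assume $0\le t\le1$.

Let $\varphi_n:\mathbb R\to[0,1]$ be the trapezoidal function that equals $1$ on $[2^{-n-1},2^{-n}]$ and vanishes outside $(\tfrac38 2^{-n},\tfrac32 2^{-n})$. These open intervals are disjoint for distinct indices of the same parity. So any finite sum of the $\varphi_n(t)$ over indices of one parity is at most $1$. As $y_n\to x$, the two series
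$$z_e=x+\sum_{n\equiv e\ (\mathrm{mod}\ 2)}\varphi_n(t)\,(y_n-x),\qquad e=0,1,$$
converge. Put $d=\max_e|f(z_e)-f(x)|$.

If $t=0$, then $z_0=z_1=x$, so $d=0$. If $2^{-n-1}\le t\le2^{-n}$, then one of the $z_e$ equals $y_n$, so $d\ge\varepsilon$. If $t>0$, it is impossible that there is no such $n$, so $d\ge\varepsilon$ by stability.

Now $0<d$ or $d<\varepsilon$. In the first case $\neg(t=0)$. In the second case $\neg(t>0)$, so $t=0$. ∎

**Corollary 3.2.3.** *If a function $g:\mathbb R\to\{0,1\}$ takes both values, then aWLPO holds.*

*Proof.* Bisect between two points with different values, as in [2, Lemma 3.10.3]. This gives two sequences with a common limit $x$, with $g=0$ on one and $g=1$ on the other. Whichever value $g(x)$ takes, one of the sequences shows that $g$ jumps at $x$. ∎

### 3.3 Tests

From here until Lemma 3.6.1 we fix:

- a function $f:\mathbb R\to\mathbb R$;
- a dense sequence $p$, and a locator for each $f(p_m)$;
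- reals $a\le b$ with $f(a)\le0\le f(b)$.

**Definition 3.3.1.** The *test* $(m,k):\mathbb N\times\mathbb N$ evaluates the locator of $|f(p_m)|$ at $2^{-k-1}<2^{-k}$. It *succeeds* if we locate $2^{-k-1}<|f(p_m)|$, and *fails* if we locate $|f(p_m)|<2^{-k}$.

We identify tests with natural numbers through a fixed bijection. For a test $n=(m,k)$, we write $c_n$ for the tested point $p_m$.

**Lemma 3.3.2.** *We can construct a nondecreasing sequence $l$ and a nonincreasing sequence $h$ with*
$$l_0=a,\qquad h_0=b,\qquad l_n\le h_n,\qquad f(l_n)\le0\le f(h_n).$$
*Moreover, we can label each successful test $n$ as left or right, so that $c_n\le l_{n+1}$ if it is left, and $h_{n+1}\le c_n$ if it is right.*

*Proof.* Suppose $l_n$ and $h_n$ are constructed. Each is left unchanged unless stated otherwise. If test $n$ fails, there is nothing to do. If it succeeds, decide the sign of $f(c_n)$.

- If $f(c_n)>0$, then $f(c_n)\mathbin{\#}f(l_n)$, so we compare $c_n$ with $l_n$. If $c_n\le l_n$, label $n$ left. If $l_n\le c_n$, label it right and put $h_{n+1}=\min(h_n,c_n)$.
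- If $f(c_n)<0$, compare $c_n$ with $h_n$. If $h_n\le c_n$, label $n$ right. If $c_n\le h_n$, label it left and put $l_{n+1}=\max(l_n,c_n)$.

The sign conditions are stable, so they pass to the minimum and the maximum. ∎

In particular, $l_n\le h_{n'}$ for all $n,n'$.

### 3.4 Resolving a search

The next lemma replaces the use of continuity in [2, Lemma 4.3.4]. The series in its proof is the device of Ishihara's first trick [9]; see also Escardó [5]. That trick starts from a given convergent sequence. Here the sequence has to be built from the failed tests.

**Lemma 3.4.1.** *Let $z$ lie in an open interval $J$, and let $2^{-k}<|f(z)|$. Let $P$ be a decidable predicate on $\mathbb N$. Suppose that, for every $m$, if $p_m\in J$ and the test $(m,k)$ succeeds, then a witness of $P$ exists. Then $P$ is resolvable, and if $P$ has no witness, then aWLPO holds.*

*Proof.* The conclusion is a proposition, so we may pick $i$ with $p_i\in J$ and $p_i<z$. If the test $(i,k)$ succeeds, then a witness exists and both claims are immediate. So assume that it fails, and put $\eta=2^{-k}$.

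Whenever $(m,k)$ fails, we have $|f(p_m)|<\eta<|f(z)|$, so we can compare $p_m$ with $z$. Put $s_0=p_i$. Put $s_{m+1}=\max(s_m,p_m)$ if $(m,k)$ fails and the comparison gives $p_m\le z$, and $s_{m+1}=s_m$ otherwise. Then $s$ is nondecreasing, $s_n\le z$, and $|f(s_n)|\le\eta$ by stability. We claim:

$(\ast)$ For every $\varepsilon:\mathbb Q_+$, a witness of $P$ exists or there exists $M$ with $z-s_M<\varepsilon$.

Indeed, there exists $m$ with $\max(p_i,z-\varepsilon)<p_m<z$, and then $p_m\in J$. If $(m,k)$ succeeds, a witness exists. If it fails, then $s_{m+1}\ge p_m$.

Now let $D$ be decidable. Call $n$ *selected* if it is the first witness of $P$ and satisfies $D$. This is decidable, and at most one number is selected. Put $e_n=s_n-z$ if $n$ is selected, and $e_n=0$ otherwise.

We have $e_n\to0$. Indeed, in the first case of $(\ast)$ the $e_n$ vanish beyond the witness, and in the second case $|e_n|<\varepsilon$ for $n\ge M$. Every sum of consecutive terms is either $0$ or a single term. So the partial sums are Cauchy, and we can put
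$$y=z+\sum_n e_n.$$
If $n$ is selected, then $y=s_n$, so $|f(y)|\le\eta$. If no number is selected, then $y=z$.

By cotransitivity, $\eta<|f(y)|$ or $|f(y)|<|f(z)|$. In the first case no number is selected. In the second case it is false that no number is selected. Hence $P$ is resolvable.

Finally, if $P$ has no witness, then $(\ast)$ gives $s_n\to z$, while $|f(s_n)|\le\eta<|f(z)|$. So $f$ jumps at $z$, and Lemma 3.2.2 applies. ∎

### 3.5 Constructing the cut

For $r:\mathbb Q$, let $B(r)$ be the stable proposition $\forall n.\ l_n\le r$. It is upward closed in $r$.

**Definition 3.5.1.** A *probe* for rationals $u<v$ is a decidable predicate $P$ on tests such that:

1. every witness $n$ of $P$ is a successful test with $u<c_n<v$;
2. $P$ is resolvable;
3. if $P$ has no witness, then aWLPO holds.

**Lemma 3.5.2.** *From a probe for $u<v$ we obtain an element of $\neg B(u)+B(v)$.*

*Proof.* Taking $D$ to be always true, decide whether $P$ has no witness. If it has none, then aWLPO holds, so $B(u)$ is decidable by Lemma 2.4.1. This suffices, as $B(u)$ implies $B(v)$.

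Otherwise, $\neg\neg\exists n.P(n)$. Decide the proposition "$P$ has no first witness that is labelled left".

Suppose it is false. A left witness $n$ has $u<c_n\le l_{n+1}$, which contradicts $B(u)$. So $\neg B(u)$.

Suppose it is true. If $n$ is the first witness, then $n$ is right, so $l_{n'}\le h_{n+1}\le c_n<v$ for all $n'$. Thus the existence of a witness implies $B(v)$, and $B(v)$ follows by stability. ∎

**Lemma 3.5.3.** *Suppose $f$ is locally nonzero, and let $u<v$ be rationals. Then there exists a probe for $u<v$. If each $p_m$ is equipped with a locator, then we can find one.*

*Proof.* For the first claim, pick $z,k,i,j$ with
$$u<p_i<z<p_j<v,\qquad 2^{-k}<|f(z)|.$$
If one of the tests $(i,k+1)$ and $(j,k+1)$ succeeds, then the predicate with that test as its only witness is a probe.

Otherwise, $|f(p_i)|$ and $|f(p_j)|$ are below $2^{-k-1}$. Whenever $(m,k)$ succeeds we have $|f(p_m)|>2^{-k-1}$, so we can compare $p_m$ with $p_i$ and with $p_j$. Let $P$ hold of the successful tests $(m,k)$, with this fixed $k$, for which the outcomes are $p_i\le p_m$ and $p_m\le p_j$. Condition 1 holds. These outcomes are forced when $p_m$ lies in $J=(p_i,p_j)$. So Lemma 3.4.1 gives conditions 2 and 3.

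For the second claim, put $u'=(2u+v)/3$ and $v'=(u+2v)/3$. Let $P_{u,v}$ hold of a test $(m,k)$ when:

- the test succeeds;
- the locator of $p_m$, evaluated at $u<u'$, locates $u<p_m$;
- the locator of $p_m$, evaluated at $v'<v$, locates $p_m<v$.

Condition 1 holds. The last two requirements are forced when $p_m$ lies in $J=(u',v')$. Conditions 2 and 3 are propositions, so to prove them we may pick $z\in J$ and $k$ with $2^{-k}<|f(z)|$ and apply Lemma 3.4.1. The predicate $P_{u,v}$ itself does not depend on $z$ or $k$. ∎

**Lemma 3.5.4.** *If a probe exists for all rationals $u<v$, then we can construct $x:\mathbb R$ with $l_n\le x\le h_n$ for all $n$. If we can find these probes, then $x$ has a locator.*

*Proof.* With $q'$ and $r'$ ranging over $\mathbb Q$, define
$$(q<x):=\exists q'>q.\ \neg B(q'),\qquad (x<r):=\exists r'<r.\ B(r').$$
The cut is bounded because $a\le l_n\le b$, and it is rounded by its form. It is transitive because $\neg B(q')$ and $B(r')$ imply $q'<r'$.

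Given $q<r$, put $u=(2q+r)/3$ and $v=(q+2r)/3$. By Lemma 3.5.2, a probe for $u<v$ yields $(q<x)+(x<r)$. So the existence of probes makes the cut located, and a family of probes gives a locator.

If $x<l_n$, then $B(r')$ holds for some $r'<l_n$, which is absurd. If $h_n<x$, then $\neg B(q')$ holds for some $q'>h_n$. This is absurd too, since $h_n$ bounds the sequence $l$. ∎

### 3.6 The intermediate value theorem

**Lemma 3.6.1.** *If $l_n\le x\le h_n$ for all $n$, and $f(x)\mathbin{\#}0$, then $f$ jumps at $x$.*

*Proof.* Suppose $f(x)>0$, and pick $k$ with $\eta:=2^{-k}<f(x)$. For each $m$, consider the test $n=(m,k)$.

- If it succeeds, put $t_m=l_{n+1}$.
- If it fails, then $f(p_m)<\eta<f(x)$, so we compare $p_m$ with $x$. Put $t_m=p_m$ if the outcome is $p_m\le x$, and $t_m=a$ otherwise.

In all cases $t_m\le x$ and $f(t_m)\le\eta$.

Moreover, $p_m<x$ implies $p_m\le t_m$. For a failed test, this holds because the outcome of the comparison is forced. A successful test cannot be right, since that would give $x\le h_{n+1}\le p_m$. So it is left, and $p_m\le l_{n+1}$.

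By density, the sequence $s_n=\max(t_0,\dots,t_n)$ therefore converges to $x$. By stability, $f(s_n)\le\eta<f(x)$. So $f$ jumps at $x$. The case $f(x)<0$ is symmetric, using $h$, $b$ and minima. ∎

**Theorem 3.6.2.** *Let $f:\mathbb R\to\mathbb R$ be locally nonzero. Let $p$ be a dense sequence of reals such that each $f(p_m)$ is equipped with a locator. Let $a\le b$ be reals with $f(a)\le0\le f(b)$. Then we can find $x\in[a,b]$ with the following properties.*

1. *If $f(x)\mathbin{\#}0$, then $f$ jumps at $x$.*
2. *If $f$ is continuous at $x$, or if aWLPO is false, then $f(x)=0$.*
3. *If each $p_m$ is equipped with a locator, then so is $x$.*

*Proof.* Lemmas 3.5.3 and 3.5.4 give $x$ and item 3. Item 1 is Lemma 3.6.1. Either hypothesis of item 2 rules out a jump at $x$, the second one by Lemma 3.2.2. Hence $\neg(f(x)\mathbin{\#}0)$, that is, $f(x)=0$. ∎

Theorem 2.3.1 follows by letting $p$ enumerate $\mathbb Q$. So its lifting is needed only at the rationals, its continuity only at $x$, and its locators for $a$ and $b$ not at all.

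*Remark.* If $f(p_m)\mathbin{\#}0$ for every $m$, then items 1 and 2 need no locators whatsoever. Declare every test successful. Lemmas 3.3.2 and 3.6.1 use success only through $f(c_n)\mathbin{\#}0$, and any single test of a point in $(u,v)$ gives a probe.

**Example 3.6.3.** For any $t:\mathbb R$, the theorem applies to $f(y)=y-t$ with $p_m=t+q_m$, where $q$ enumerates $\mathbb Q$. The root is $t$, so the hypothesis of item 3 cannot simply be omitted.

Booij shows that locators and signed-digit representations are interdefinable [2, Theorem 3.9.5]. We can add a third description.

**Corollary 3.6.4.** *For $x:\mathbb R$, the following are interdefinable:*

1. *a locator for $x$;*
2. *a locally nonzero function $f$ with $f(x)=0$, together with locators for its values at the rationals.*

*Proof.* Given a locator, take $f(y)=y-x$. Conversely, apply Theorem 3.6.2 with $a=b=x$ and with $p$ enumerating $\mathbb Q$. ∎

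Thus every root of such a function has a signed-digit representation, whether or not the function is continuous.

## 4 The role of the hypotheses

### 4.1 Three equivalences

We now alter the three hypotheses on $f$ in Theorem 2.3.1, one at a time. The test functions below are the customary Brouwerian examples for the intermediate value theorem.

**Theorem 4.1.1.** *The statement of Theorem 2.3.1 becomes logically equivalent to:*

1. *$\neg$aWLPO, if pointwise continuity is deleted;*
2. *aWLPO, if lifting to locators is deleted;*
3. *MP$^\vee$, if local nonconstancy is replaced by the condition that $f$ vanishes identically on no interval $(u,v)$ with $u<v$.*

*The same equivalences hold if no locator for the root is requested.*

*Proof.* In each case we construct a root with a locator from the principle, and derive the principle from roots alone.

*Item 1.* If aWLPO is false, apply Theorem 3.6.2. Conversely, suppose that aWLPO holds. By Lemma 2.4.1 we can define $f(y)=y-1$ for $y\le0$ and $f(y)=y+1$ otherwise, and this function lifts to locators. It is locally nonconstant because it maps $\mathbb Q$ injectively into $\mathbb Q$. It changes sign on $[-1,1]$ and has no root. So the altered statement refutes aWLPO.

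*Item 2.* Under aWLPO every function lifts to locators, so Theorem 2.3.1 applies.

Conversely, let $\phi(y)=y^3-3y$. Any interval contains two rationals at which $\phi$ differs, so $\phi$ is locally nonconstant. Applying the altered statement to $\phi-t$ on $[-3,3]$ gives a function $\rho$ on $[-3,3]$ with $\phi(\rho(t))=t$. We have
$$\phi(y)+2=(y-1)^2(y+2),\qquad \phi(y)-2=(y+1)^2(y-2).$$
By the first identity, $\rho(t)\mathbin{\#}1$ for $t\in[0,3]$. So "$\rho(t)>1$" is decidable on $[0,3]$, and by the second identity it is true at $t=3$. Symmetrically, "$\rho(t)<-1$" is decidable on $[-3,0]$ and true at $t=-3$.

At $t=0$ one of these two decidable statements is false. We therefore have a two-valued function on a closed interval that takes both values. Precompose it with the retraction of $\mathbb R$ onto that interval and apply Corollary 3.2.3.

*Item 3.* Assume MP$^\vee$. Then every decidable $P$ with $\neg\neg\exists n.P(n)$ is resolvable. To see this, apply MP$^\vee$ to the predicates "$n$ is the first witness and satisfies $D$" and "$n$ is the first witness and does not satisfy $D$".

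Let $p$ enumerate $\mathbb Q$, and consider the predicate $P_{u,v}$ from Lemma 3.5.3. If it had no witness, then all tests of rationals in $(u',v')$ would fail. Then $f$ would vanish at these rationals, and by continuity on all of $(u',v')$, contrary to the hypothesis. So $P_{u,v}$ is resolvable, and it satisfies condition 3 of a probe vacuously. Lemmas 3.5.4 and 3.6.1, which do not assume local nonzeroness, give a root with a locator.

Conversely, suppose $\neg\neg\exists n.P(n)\vee Q(n)$. Let $t=\sum_n e_n$, where $e_n=0$ unless $n$ is the first witness of $P\vee Q$. In that case let $e_n=2^{-n}$ if $P(n)$, and $e_n=-2^{-n}$ otherwise. Then $t$ has a locator and $|t|\le1$. The function
$$f(y)=t+\min(y+1,0)+\max(y-1,0)$$
is continuous, lifts to locators, and has $f(-2)\le0\le f(2)$. If a witness exists, then $f$ has only one root. So $f$ cannot vanish identically on an interval.

Let $x$ be a root. Then $-1<x$ or $x<1$. In the first case $t\le0$, so a first witness must satisfy $Q$, and $\neg\neg\exists n.Q(n)$. In the second case $t\ge0$, and $\neg\neg\exists n.P(n)$. ∎

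Item 1 shows that the condition "aWLPO is false" in Theorem 3.6.2 is the weakest axiom that yields roots for all functions covered by that theorem.

### 4.2 Moduli of continuity

Booij asks [2, Section 4.1] whether the following holds.

**(M)** Every pointwise continuous $f$ that lifts to locators can be equipped with an element of
$$\Pi(x:\mathbb R).\,\Pi(\varepsilon:\mathbb Q_+).\,\Sigma(\delta:\mathbb Q_+).\ \forall y.\ |x-y|<\delta\Rightarrow|f(x)-f(y)|<\varepsilon.$$

**Theorem 4.2.1.** *(M) is logically equivalent to aWLPO.*

*Proof.* Apply (M) to $f(x)=x^2$ with $\varepsilon=1$, obtaining $\delta:\mathbb R\to\mathbb Q_+$. For $x=1/\delta(0)$ and $y=x+\delta(0)/2$ we have $y^2-x^2>1$, so $\delta(x)\ne\delta(0)$. Corollary 3.2.3 then applies to the function that decides whether $\delta(\cdot)=\delta(0)$.

Conversely, assume aWLPO and fix $f$, $x$ and $\varepsilon$. By Lemma 2.4.1, the following predicate of $k$ is decidable: every rational $q$ satisfies $|q-x|\ge2^{-k}$ or $|f(q)-f(x)|\le\varepsilon/2$. It has a witness by continuity at $x$, so we can find one, $k$.

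Let $|y-x|<2^{-k}$. By continuity at $y$, there exists a rational $q$ with $|q-x|<2^{-k}$ and $|f(q)-f(y)|<\varepsilon/2$. Hence $|f(y)-f(x)|<\varepsilon$, and $\delta=2^{-k}$ works. ∎

One might hope to repair (M) by asking for $\delta$ only when $x$ is equipped with a locator, on which $\delta$ may then depend. Call this statement **(M$'$)**. It follows from excluded middle by Theorem 4.2.1, but it has no constructive proof either.

A *singular cover* is a sequence of open intervals $I_n$ with rational endpoints, such that every real lies in some $I_n$ and $|I_0|+\dots+|I_n|\le\frac12$ for all $n$. Church's thesis and countable choice together imply that one exists [3, Chapter 3, Section 4].

The proof below reads off the modulus of the zero function and then perturbs that function. This idea goes back to Kreisel, and is used in type theory by Escardó and Xu [6].

**Theorem 4.2.2.** *(M$'$) implies that no singular cover exists. In particular, it is inconsistent with Church's thesis plus countable choice.*

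*Proof.* Assume (M$'$), and let $I$ be a singular cover. We derive WLPO and then a contradiction.

Take $x=0$ with a fixed locator, and $\varepsilon=1$. Then (M$'$) assigns a number $\delta(f,\lambda):\mathbb Q_+$ to each pointwise continuous $f$ with a lifting $\lambda$. This number does not depend on the proof of continuity, since continuity is a proposition.

Call a lifting of a nonnegative function *normal* if it locates $q<f(y)$ whenever $q<0$. Any lifting of such a function can be made normal by overriding those answers. The zero function has exactly one normal lifting, because its answers for $q\ge0$ are forced. Let $\delta_0$ be the value of $\delta$ at this function and lifting.

The intervals $I'_n=\delta_0I_n$ cover $\mathbb R$, and any finitely many of them have total length at most $\delta_0/2$. So for each $n$ we can find a nondegenerate open interval $K_n\subseteq(0,\delta_0)$, with rational endpoints, that is disjoint from $I'_0,\dots,I'_n$. Let $\tau_n$ be the tent function of height $1$ on $K_n$, vanishing outside $K_n$.

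For a decidable predicate $P$, let $f_P$ be the series whose $n$th term is $\tau_n$ if $n$ is the first witness of $P$, and $0$ otherwise. On $I'_m$ only the terms with $n<m$ contribute. So $f_P$ is well defined, nonnegative and pointwise continuous.

Given a locator for $y$, we compute rational bounds on $y$ of width less than $2^{-k}$ for every $k$. We then search for a pair $(m,k)$ such that the $k$th bounds lie in $I'_m$. This exhibits $f_P(y)$ as a finite sum of reals with locators. Hence $f_P$ has a normal lifting $\lambda_P$.

If $P$ has no witness, then $f_P=0$, so $\delta(f_P,\lambda_P)=\delta_0$. If $P$ has a witness, then $f_P(0)=0$ while $f_P$ takes the value $1$ in $(0,\delta_0)$, so $\delta(f_P,\lambda_P)\ne\delta_0$. Equality of rationals is decidable, so WLPO follows.

Call a closed interval with rational endpoints *uncovered* if there is no $n$ such that all its rational points lie in $I_0\cup\dots\cup I_n$. For each $n$ that condition is decidable, so WLPO decides whether an interval is uncovered. The interval $[0,1]$ is uncovered. If an interval is uncovered and its left half is not, then its right half is uncovered.

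Bisection therefore gives nested uncovered intervals that shrink to a real. This real lies in some $I_m$, which then contains one of the nested intervals. That is a contradiction. ∎

## 5 Closing remarks

In the exact intermediate value theorem, the locators serve only to test the values of the function on a countable dense set. The arguments can be ordered using the function itself, by Lemma 3.1.1. Continuity is needed only to exclude a jump at the point that has been constructed.

Some neighbouring questions are not settled here. Theorems 4.1.1(2) and 4.2.2 concern roots and moduli given as structure, and we have not determined the strength of their truncated forms. We also do not know whether $\neg$aWLPO implies the approximate intermediate value theorem for arbitrary functions when no locators are given. That would extend Frank's theorem as Theorem 3.6.2 extends Booij's.
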